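\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\gA{{\mathfrak A}}
\def\gB{{\mathfrak B}}
\def\a{\alpha}
\def\b{\beta}
\def\f{\varphi}
\def\g{\gamma}
\def\p{\psi}
\def\s{\sigma}
\def\t{\tau}
\def\<{\langle}
\def\>{\rangle}
\def\geo{\varphi_{\rm geo}}
\def\vir{{\rm Vir}}
\def\Exp{{\rm Exp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\mean}{mean}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Thermal States at Central Charge One:\\ a Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
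Camassa, Longo, Tanimoto and Weiner classified the primary KMS states for translations on the $U(1)$-current net and on the Virasoro net $\vir_1$. Their proof for $\vir_1$ rests on the Araki-Haag-Kastler-Takesaki extension theorem, which they have to complete and to adapt to locally normal systems. We prove the full classification without invoking that theorem. The extension of KMS states from the fixed points of a compact gauge group to a split conformal net is obtained directly, by showing that the GNS vector of a clustering extension is separating and computing its modular group. The proof needs no direct integrals, no auxiliary $C^*$-dynamical system and no representation theory of the gauge group.
\end{abstract}

\section{Introduction}

A completely rational conformal net has exactly one KMS state for translations at each inverse temperature $\b>0$, the geometric state $\geo$ \cite{CLTW1}. The main result of Camassa, Longo, Tanimoto and Weiner in \cite{CLTW2} describes the thermal states of two models where uniqueness fails. On the $U(1)$-current net the primary KMS states are exactly the states $\f^q=\geo\circ\g_q$, $q\in\RR$, where $\g_q$ shifts the current by $q$. On the Virasoro subnet $\vir_1$ they are exactly the restrictions $\f^{|q|}$ of these states. The restrictions depend only on $|q|$ and are distinguished by the stress-energy tensor:
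\[
\f^{|q|}(T(f))=\left(\frac{\pi}{12\b^2}+\frac{q^2}{2}\right)\int f\,dx .
\]
We give a simpler proof of this classification (Theorems \ref{th:u1} and \ref{th:vir} below, which are Theorems 4.3 and 5.2 of \cite{CLTW2}).

The difficult point is that $\vir_1$ has no further primary KMS states. As in \cite{CLTW2}, we view $\vir_1$ as the fixed point net $\A=\B^G$ of the $SU(2)$-current net $\B$ at level one. One must then extend a KMS state of $\A$ to a state $\p$ of $\B$ which is KMS for translations composed with a one-parameter subgroup of $G$.

In \cite{CLTW2} a locally normal clustering extension $\p$ is first produced by disintegrating a representation. The nets are then replaced by $C^*$-dynamical systems, so that the theorem of Araki, Haag, Kastler and Takesaki \cite[Theorem II.4]{AHKT} can be quoted (see also \cite[Theorem 5.4.25]{BR}). That theorem is proved in two stages. It reaches the fixed points of the stabilizer $G_\p$ and then, by harmonic analysis, those of a normal subgroup $N_\p\subset G_\p$. Finally \cite[Appendix A]{CLTW2} supplies a proof, missing from the earlier literature, that $N_\p$ acts trivially. We know of no other proof of the classification for $\vir_1$.

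Section \ref{sec:ext} replaces all of this, including the quoted theorem. We observe that \emph{every} extension of a locally normal state of $\A$ is locally normal, so $\p$ is given by the Krein-Milman theorem. Three short averaging arguments follow. The first shows that $\p$ satisfies the KMS identity as soon as one of the two operators is gauge invariant. The second deduces that the GNS vector of $\p$ is separating. Tomita-Takesaki theory then provides a dynamics for which $\p$ is KMS, and the third argument identifies it. The groups $G_\p$ and $N_\p$ never appear.

Several ideas are borrowed. The use of clustering extensions, and of clustering to turn gauge averages into integrals of products of functions on $G$, comes from \cite{AHKT}. Lemma \ref{lm:duality} is a variant of the Tannaka-type duality theorem of that paper, here proved by comparing moments. Lemma \ref{lm:faithful} is a classical positive energy argument, cf.\ \cite{Borchers}. Sections \ref{sec:u1} and \ref{sec:vir} follow the plan of \cite{CLTW2}, where the $U(1)$ classification is attributed to Wang (see also \cite{RST}). In those sections we only shorten the computations, dispensing with the polynomial energy bounds and the domain invariance lemma.

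Besides textbook operator algebra theory and standard facts on the models, which we state where they are needed, we use the Doplicher-Longo canonical type I factor \cite{DL}. No result of \cite{CLTW2} or \cite{AHKT} is assumed. We prove the extension theorem for conformal nets, which is the case the classification requires. We do not revisit its version for abstract nets in \cite{CLTW2}, nor the examples given there for $c>1$ and for the free fermion.

\section{Preliminaries}

\subsection{Nets on the real line}

Let $\B$ be a local conformal net, restricted to the bounded open intervals $I\subset\RR$. We use the following standard properties \cite{GF}. The local algebras $\B(I)$ are factors, and algebras of disjoint intervals commute. The vacuum vector $\Omega$ is cyclic and separating for each $\B(I)$. The {\bf translations} $\t_t=\Ad e^{itP}$ map $\B(I)$ onto $\B(I+t)$, with $P\ge0$ and $\ker P=\CC\Omega$. The {\bf quasilocal algebra} $\gB$ is the norm closure of $\bigcup_I\B(I)$. By locality,
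\begin{equation}\label{eq:abelian}
\lim_{s\to\infty}\|[\t_s(x),y]\|=0,\qquad x,y\in\gB .
\end{equation}
The net is {\bf split} if for $\bar I\subset J$ there is a type I factor $\F$ with $\B(I)\subset\F\subset\B(J)$.

\subsection{States on a net}\label{ss:states}

Everything in this subsection applies to subnets as well. A state $\p$ on $\gB$ is {\bf locally normal} if it is normal on each $\B(I)$. We write $\pi$ for its GNS representation, $\Psi$ for the GNS vector, and $\M=\pi(\gB)''$. The representation $\pi$ is normal, hence faithful, on each local factor. If $\p$ is also $\t$-invariant, $U(s)\pi(x)\Psi=\pi(\t_s(x))\Psi$ defines a strongly continuous unitary group.

Such a state is {\bf weakly clustering} if the only $U$-invariant vectors are the multiples of $\Psi$. This property passes to restrictions to subnets. Write $\mean_sF(s)=\lim_{N\to\infty}\frac1N\int_0^NF(s)\,ds$. By \eqref{eq:abelian} and the mean ergodic theorem, a weakly clustering state satisfies
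\begin{equation}\label{eq:cluster}
\mean_s\p(x\t_s(c)y)=\p(xy)\p(c),\qquad x,y,c\in\gB .
\end{equation}

An element $a$ is {\bf entire} if $t\mapsto\t_t(a)$ extends to an entire $\gB$-valued function. For any $b\in\gB$, the averages $b_n$ of $\t_t(b)$ against centred Gaussians of variance $1/n$ lie in $\gB$, as one sees by approximating $b$ by local elements and truncating the integral. They are entire, $\|b_n\|\le\|b\|$, and $b_n\to b$ strongly in every locally normal representation.

Fix $\b>0$. A state $\p$ is {\bf KMS} if for all $y,a\in\gB$ there is a bounded continuous function on the strip $0\le\Im z\le\b$, analytic inside, equal to $\p(y\t_t(a))$ at $t\in\RR$ and to $\p(\t_t(a)y)$ at $t+i\b$. All KMS states are understood to be locally normal, which is automatic for conformal nets \cite[Theorem 1]{TW}. For a locally normal state the KMS condition is equivalent to
\begin{equation}\label{eq:kms}
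\p(y\t_{i\b}(a))=\p(ay)\qquad\text{for all $y$ and all entire $a$.}
\end{equation}
It implies that $\p$ is invariant, that $\Psi$ is separating for $\M$, and that $\Ad U$ fixes the centre of $\M$ pointwise \cite[Section 5.3]{BR}. The state is {\bf primary} if $\M$ is a factor. We recall a well-known criterion.

\begin{lemma}\label{lm:primary}
A KMS state $\p$ is primary if and only if it is weakly clustering. In this case $\p(x\t_s(y))\to\p(x)\p(y)$ as $s\to\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq:abelian}, the weak limit points of $\pi(\t_s(y))$ are central in $\M$. If $\M$ is a factor they all equal $\p(y)1$, which gives the limit and weak clustering. Conversely, if $z$ is central then $z\Psi$ is $U$-invariant, so weak clustering forces $z$ to be a scalar.
\end{proof}

\subsection{Subnets and group actions}\label{ss:gauge}

A {\bf gauge group} of $\B$ is a compact group $G$ with a faithful, strongly continuous unitary representation which fixes $\Omega$, commutes with translations and normalizes each $\B(I)$. We denote its action on $\gB$ by $\a$. The fixed point net $\A=\B^G$ has quasilocal algebra $\gA=E(\gB)$, where
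\[
E(b)=\int_G\a_g(b)\,dg
\]
is the weak integral against the normalized Haar measure. The conditional expectation $E$ commutes with $\t$, and $\pi(E(b))=\int_G\pi(\a_g(b))\,dg$ for locally normal $\pi$. We shall exchange means with integrals over $G$ without comment. The integrands are bounded and jointly continuous, so Fubini's theorem and dominated convergence apply.

If $\B$ is split and $\bar I\subset J$, the intermediate type I factor $\F$ can be chosen globally $\a$-invariant. Indeed, $\Omega$ is cyclic and separating for $\B(I)$, $\B(J)$ and $\B(I)'\cap\B(J)$. In this situation \cite{DL} gives a canonical intermediate type I factor, which is normalized by every unitary that fixes $\Omega$ and normalizes $\B(I)$ and $\B(J)$.

\section{Extension results}\label{sec:ext}

Throughout this section $\B$ is a split conformal net, $G$ is a gauge group and $\A=\B^G$.

\subsection{Extension of clustering states}

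\begin{lemma}\label{lm:normal}
A state $\p$ on $\gB$ is locally normal if its restriction to $\gA$ is.
\end{lemma}
\begin{proof}
Take an $\a$-invariant type I factor $\F$ with $\B(I)\subset\F\subset\B(J)$. The vacuum state is faithful and $\a$-invariant on $\F$, so its density matrix $D\in\F$ is injective and fixed by $\a$. The spectral projections $e_n$ of $D$ for $[1/n,1]$ therefore have finite rank in $\F$, lie in $\A(J)$ and increase to $1$. Hence $\p(1-e_n)\to0$. By the Cauchy-Schwarz inequality, $\p|_\F$ is the norm limit of the functionals $\p(e_n\cdot e_n)$. These are normal because $e_n\F e_n$ is finite dimensional.
\end{proof}

\begin{lemma}\label{lm:faithful}
A locally normal $\t$-invariant state $\p$ on $\gB$ is faithful on each $\B(I)$.
\end{lemma}
\begin{proof}
Let $y\in\B(I)$ with $\p(y^*y)=0$. Take $J\supset\bar I$ and let $p\neq0$ be the support of $\p|_{\B(J)}$. For small $t$ we have $\t_t(y)\in\B(J)$, so invariance gives $\t_t(y)p=0$, that is, $ye^{-itP}p=0$. Since $P\ge0$, this holds for all $t$ by analyticity. Applying it to $\Omega$ and taking the mean in $t$, we get $\<\Omega,p\Omega\>\,y\Omega=0$. As $\Omega$ is separating for $\B(J)$, it follows that $y=0$.
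\end{proof}

\begin{proposition}\label{pr:existence}
Every weakly clustering state $\f$ on $\gA$ extends to a weakly clustering state on $\gB$.
\end{proposition}
\begin{proof}
The $\t$-invariant extensions of $\f$ form a weak$^*$ compact convex set, which contains $\f\circ E$. Let $\p$ be an extreme point. It is locally normal by Lemma \ref{lm:normal}.

Let $e$ be a projection commuting with $\pi(\gB)$ and $U$, and put $\p_e=\<e\Psi,\pi(\cdot)\Psi\>$. The mean ergodic theorem on $\overline{\pi(\gA)\Psi}$, which is the GNS space of $\f$, gives
\begin{equation}\label{eq:face}
\p_e(a)=\mean_s\<e\Psi,U(s)\pi(a)\Psi\>=\p_e(1)\f(a),\qquad a\in\gA .
\end{equation}
The same holds for $1-e$, and $\p=\p_e+\p_{1-e}$. By extremality $\p_e$ is a multiple of $\p$, so $e$ is a scalar.

The weak limit points of $\frac1N\int_0^N\pi(\t_s(c))\,ds$ commute with $U$ and, by \eqref{eq:abelian}, with $\pi(\gB)$. They thus equal $\p(c)1$. So the projection onto the $U$-invariant vectors maps $\pi(c)\Psi$ to $\p(c)\Psi$ for every $c\in\gB$, and $\p$ is weakly clustering.
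\end{proof}

\subsection{Extension of KMS states}

In the next three lemmas $\p$ is a weakly clustering state on $\gB$ whose restriction to $\gA$ is KMS, and $\pi,\Psi,U,\M$ refer to $\p$.

\begin{lemma}\label{lm:mixed}
For all $y\in\gB$ and all entire $a\in\gA$ we have $\p(y\t_{i\b}(a))=\p(ay)$.
\end{lemma}
\begin{proof}
Put $d=y\t_{i\b}(a)-ay$. Since $a$ and $\t_{i\b}(a)$ are gauge invariant, the KMS identity on $\gA$ for the elements $E(y\t_s(d^*))$ and $a$ reads
\[
\int_G\p\circ\a_g\big(y\t_s(d^*)\t_{i\b}(a)-ay\t_s(d^*)\big)\,dg=0 .
\]
Taking the mean in $s$ and using \eqref{eq:cluster}, we get $\int_G|\p(\a_g(d))|^2dg=0$. The integrand is continuous, so $\p(d)=0$.
\end{proof}

\begin{lemma}\label{lm:separating}
The vector $\Psi$ is separating for $\M$.
\end{lemma}
\begin{proof}
Let $b,c,d,y\in\gB$ with $b,c$ entire. Then $a_s=E(b\t_s(c))$ is an entire element of $\gA$, and $\|\t_{-i\b}(a_s)\|\le\|\t_{-i\b}(b)\|\,\|\t_{-i\b}(c)\|$. Lemma \ref{lm:mixed} gives
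\[
|\p(\t_s(d)\,y\,a_s)|=|\p(\t_{-i\b}(a_s)\t_s(d)\,y)|\le C\|\pi(y)\Psi\| ,
\]
with $C$ independent of $s$ and $y$. On the other hand,
\[
\p(\t_s(d)\,y\,a_s)=\int_G\p\big(\t_s(d)\,y\,\a_g(b)\,\t_s(\a_g(c))\big)\,dg ,
\]
and by \eqref{eq:abelian} and \eqref{eq:cluster} the mean of the integrand is $\p(y\a_g(b))\,\p(d\a_g(c))$. Therefore
\begin{equation}\label{eq:bound}
\left|\int_G\<\Psi,m\,\pi(\a_g(b))\Psi\>\;\p(d\a_g(c))\,dg\right|\le C\|m\Psi\|
\end{equation}
for $m\in\pi(\gB)$. The integral has the form $\<\Psi,m\xi\>$ with a fixed vector $\xi$. Both sides are thus strongly continuous in $m$, and \eqref{eq:bound} holds for all $m\in\M$.

Suppose now that $m\in\M$ and $m\Psi=0$. The integral in \eqref{eq:bound} vanishes for entire $b,c$, hence for all $b,c\in\gB$ by Gaussian approximation. Take $b\in\B(I)$ and put
\[
h(g)=\<\Psi,m\,\pi(\a_g(b))\Psi\>,\qquad x=\int_Gh(g)\,\a_g(b^*)\,dg\in\B(I).
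\]
The choice $c=b^*$, $d=x^*$ gives $\p(x^*x)=0$, so $x=0$ by Lemma \ref{lm:faithful}. Hence
\[
\int_G|h(g)|^2dg=\<\Psi,m\,\pi(x^*)\Psi\>=0 ,
\]
and by continuity $\<m^*\Psi,\pi(b)\Psi\>=0$. Since $b$ is an arbitrary local element, we have shown that $m\Psi=0$ implies $m^*\Psi=0$. Applying this to $\pi(y)m$ gives $m^*\pi(y^*)\Psi=0$ for all $y\in\gB$. Thus $m=0$.
\end{proof}

\begin{lemma}\label{lm:duality}
Let $\theta$ be an automorphism of $\M$ which commutes with $\Ad U$ and fixes $\pi(\gA)$ pointwise. Then $\theta\circ\pi=\pi\circ\a_g$ for a unique $g\in G$.
\end{lemma}
\begin{proof}
Put $\rho=\theta\circ\pi$. Given self-adjoint $x_1,\dots,x_n\in\M'$ and $b_1,\dots,b_n\in\gB$, define continuous maps $f^\rho,f^\pi:G\to\RR^n$ by
\[
f^\rho_j(g)=\<\Psi,x_j\,\rho(\a_g(b_j))\Psi\>,\qquad f^\pi_j(g)=\<\Psi,x_j\,\pi(\a_g(b_j))\Psi\> .
\]
Write $X_j(g)=x_j\,\rho(\a_g(b_j))$. Since $\Ad U$ preserves $\M'$ and $\Ad U(t)\circ\rho=\rho\circ\t_t$, we have
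\[
\int_G\<\Psi,U(s_1)X_1(g)\cdots U(s_n)X_n(g)\Psi\>\,dg=\<\Psi,x\,\rho(E(b))\Psi\> ,
\]
where $x=\prod_j\Ad U(t_j)(x_j)$, $b=\prod_j\t_{t_j}(b_j)$ and $t_j=s_1+\dots+s_j$. The same formula holds with $\pi$ in place of $\rho$, and the two right-hand sides agree because $\rho=\pi$ on $\gA$. Take the mean in each $s_j$ in turn. This replaces $U(s_j)$ by the projection onto $\CC\Psi$, so
\[
\int_Gf^\rho_1\cdots f^\rho_n\,dg=\int_Gf^\pi_1\cdots f^\pi_n\,dg .
\]
Repetitions among the pairs $(x_j,b_j)$ are allowed. Hence the images of the Haar measure under $f^\rho$ and $f^\pi$ have the same moments, and they are equal by the Weierstrass theorem. Their supports are $f^\rho(G)$ and $f^\pi(G)$, so the closed set $\{g\in G:f^\pi(g)=f^\rho(1)\}$ is not empty.

This holds for every finite family of pairs. By compactness there is one $g\in G$ such that $\<x\Psi,\pi(\a_g(b))\Psi\>=\<x\Psi,\rho(b)\Psi\>$ for all self-adjoint $x\in\M'$ and $b\in\gB$. By Lemma \ref{lm:separating}, $\Psi$ is cyclic for $\M'$ and separating for $\M$, whence $\rho=\pi\circ\a_g$. The element $g$ is unique because $\pi$ and $\a$ are faithful.
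\end{proof}

\begin{theorem}\label{th:extension}
Every primary KMS state $\f$ on $\gA$ has a weakly clustering extension to $\gB$. For each such extension $\p$ there is a continuous one-parameter subgroup $t\mapsto g_t$ of $G$ such that $\p$ is KMS for $\widetilde\t_t=\t_t\circ\a_{g_t}$.
\end{theorem}
\begin{proof}
Existence follows from Lemma \ref{lm:primary} and Proposition \ref{pr:existence}. By Lemma \ref{lm:separating} the pair $(\M,\Psi)$ has a modular operator $\Delta$, and the vector state of $\Psi$ is KMS on $\M$ for $\s_t=\Ad\Delta^{-it/\b}$. The unitaries $U(s)$ fix $\Psi$ and normalize $\M$, so they commute with $\Delta$. Thus $\theta_t=\s_t\circ\Ad U(-t)$ is a one-parameter group of automorphisms of $\M$ commuting with $\Ad U$.

We claim that $\theta_t$ fixes $\pi(\gA)$. Let $a\in\gA$ be entire, let $m\in\M$ be entire for $\s$, and put $F(z)=\<\Psi,\s_z(m)\pi(\t_z(a))\Psi\>$. Lemma \ref{lm:mixed} extends from $\pi(\gB)$ to $\M$ by weak continuity. Using it and then the KMS identity for $\s$, we find
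\[
F(z+i\b)=\<\Psi,\pi(\t_z(a))\,\s_{z+i\b}(m)\Psi\>=F(z).
\]
The entire function $F$ is bounded on $0\le\Im z\le\b$, so it is constant by Liouville's theorem. The equality $F(-t)=F(0)$ reads $\<m^*\Psi,\theta_t(\pi(a))\Psi\>=\<m^*\Psi,\pi(a)\Psi\>$. The claim follows, since entire elements are dense and $\Psi$ is separating.

By Lemma \ref{lm:duality}, $\theta_t\circ\pi=\pi\circ\a_{g_t}$ for a unique $g_t\in G$, and uniqueness gives $g_{s+t}=g_sg_t$. The map $t\mapsto g_t$ has closed graph, because $\theta_t(\pi(b))$ and $\pi(\a_g(b))$ are weakly continuous in $t$ and $g$. As $G$ is compact, it is continuous. Finally $\s_t\circ\pi=\pi\circ\widetilde\t_t$, so $\p$ is KMS for $\widetilde\t$.
\end{proof}

The classification needs nothing more. For completeness we add that the extension can be chosen primary.

\begin{corollary}
Every primary KMS state $\f$ on $\gA$ extends to a locally normal, faithful, primary state on $\gB$ which is KMS for $\t_t\circ\a_{g_t}$, for some continuous one-parameter subgroup $g_t$ of $G$.
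\end{corollary}
\begin{proof}
Take $\widetilde\t$ from Theorem \ref{th:extension}. The general facts on KMS states in Section \ref{ss:states} hold for $\widetilde\t$ too. By Lemma \ref{lm:normal} and \eqref{eq:kms}, the $\widetilde\t$-KMS extensions of $\f$ form a nonempty weak$^*$ compact convex set. Let $\p$ be an extreme point and $e$ a central projection of its GNS von Neumann algebra. The functionals $\p_e$ and $\p_{1-e}$ are KMS for $\widetilde\t$. Since $\widetilde\t=\t$ on $\gA$, they satisfy \eqref{eq:face} with $U$ implementing $\widetilde\t$. By extremality $e$ is a scalar. The state $\p$ is faithful because its GNS representation is faithful and its GNS vector is separating.
\end{proof}

\section{The $U(1)$-current model}\label{sec:u1}

\subsection{The model}

We recall the standard description \cite{BMT,BS}. The algebra $\A_{U(1)}(I)$ is generated on Fock space by the Weyl operators $W(f)=e^{iJ(f)}$, with $f\in C_c^\infty(\RR,\RR)$ supported in $I$. They depend strongly continuously on $f$ and satisfy
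\[
W(f)W(h)=e^{-\frac i2\int fh'}\,W(f+h),\qquad
\<\Omega,W(f)\Omega\>=e^{-\frac12\int_0^\infty p|\widehat f(p)|^2dp},
\]
where $\widehat f(p)=(2\pi)^{-1/2}\int e^{ipx}f(x)\,dx$. Translations act by $\t_t(W(f))=W(f_t)$, with $f_t(x)=f(x-t)$.

A compactly supported diffeomorphism $\eta$ of $\RR$ is implemented by a unitary $V(\eta)$ with $\Ad V(\eta)(W(f))=W(f\circ\eta^{-1})$. The stress-energy tensor is $T=\frac12{:}J^2{:}$, and $e^{isT(f)}$ implements the flow of the vector field $f$. The vacuum lies in the domain of $T(f)$, with $\<\Omega,T(f)\Omega\>=0$. The transformation law at $c=1$ is \cite[Section 2 and Proposition 3.1]{FH}
\begin{equation}\label{eq:schwarz}
V(\eta)T(f)V(\eta)^*=T(\eta_*f)-\frac1{24\pi}\int f\,S\eta\,dx,\qquad
S\eta=\frac{\eta'''}{\eta'}-\frac32\Big(\frac{\eta''}{\eta'}\Big)^2 ,
\end{equation}
where $\eta_*f=(\eta'f)\circ\eta^{-1}$.

We need two maps of the quasilocal algebra. Given $I$, choose $\eta$ as above and a test function $k$ with $\eta(x)=e^{2\pi x/\b}$ and $k(x)=qx$ on $I$, and set
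\[
\Exp_\b=\Ad V(\eta),\qquad\g_q=\Ad W(k)\qquad\text{on }\A_{U(1)}(I).
\]
These definitions are consistent as $I$ varies. The automorphism $\g_q$ satisfies $\g_q(W(f))=e^{iq\int f}W(f)$, so it commutes with translations. The endomorphism $\Exp_\b$ turns translations into dilations, and its range generates the factor $\A_{U(1)}(\RR_+)$. By the Bisognano-Wichmann property, the {\bf geometric state} $\geo=\<\Omega,\Exp_\b(\cdot)\Omega\>$ is therefore a primary KMS state \cite[Section 2.8]{CLTW1}. Hence so is $\f^q:=\geo\circ\g_q$, whose GNS representation is $\Exp_\b\circ\g_q$ with vector $\Omega$.

\subsection{KMS states of the $U(1)$-current model}

\begin{theorem}\label{th:u1}
The map $q\mapsto\f^q=\geo\circ\g_q$ is a bijection from $\RR$ onto the set of primary KMS states of $\A_{U(1)}$ at inverse temperature $\b$, and
\begin{equation}\label{eq:weyl}
\f^q(W(f))=\exp\left(iq\int f\,dx-\frac12\int_0^\infty p\coth\frac{\b p}2\,|\widehat f(p)|^2dp\right).
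\end{equation}
\end{theorem}
\begin{proof}
Put
\[
w(f,h)=\int_\RR\frac{p}{1-e^{-\b p}}\,\overline{\widehat f(p)}\,\widehat h(p)\,dp,\qquad N(f)=e^{w(f,f)/2}\,W(f).
\]
Since $\widehat{h_t}(p)=e^{ipt}\widehat h(p)$, the function $t\mapsto w(f,h_t)$ vanishes at infinity. It extends to a bounded continuous function on $0\le\Im z\le\b$, analytic inside, with value $w(h_t,f)$ at $t+i\b$. Moreover $w(f,h)-w(h,f)=i\int fh'$, so the Weyl relations become $N(f+h)=e^{w(f,h)}N(f)N(h)$.

Let $\f$ be a primary KMS state and $\chi(f)=\f(N(f))$. Then
\[
\chi(f+h_t)=e^{w(f,h_t)}\,\f\big(N(f)\,\t_t(N(h))\big)=e^{w(h_t,f)}\,\f\big(\t_t(N(h))\,N(f)\big).
\]
By the KMS condition this function of $t$ has a bounded analytic extension to the strip with the same values on both edges. By periodic continuation and Liouville's theorem it is constant. Letting $t\to\infty$ and using Lemma \ref{lm:primary}, we obtain $\chi(f+h)=\chi(f)\chi(h)$.

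As $\chi$ is also translation invariant, $\chi((f-f_t)/t)=\chi(0)=1$ for $t\ne0$. By local normality we may let $t\to0$, which gives $\chi(f')=1$. Every test function with integral zero is the derivative of a test function, so $\chi(f)$ is a multiplicative function of $\int f$ alone. This function is continuous by local normality, and $\chi(-f)=\overline{\chi(f)}$. Hence $\chi(f)=e^{iq\int f}$ for a unique $q\in\RR$. In other words, $\f(W(f))$ equals the right-hand side of \eqref{eq:weyl}.

The number $q$ determines $\f$, because the Weyl operators span a weakly dense $*$-subalgebra of each local algebra. For $\geo$ it is $0$, since $\geo(W(f))>0$ for all $f$. For $\geo\circ\g_q$ it is therefore $q$.
\end{proof}

We say that a locally normal state $\f$ {\bf can be evaluated on} $T(f)$ if its GNS vector is in the domain of the generator of the represented group $e^{isT(f)}$. We then write $\f(T(f))=-i\frac d{ds}\f(e^{isT(f)})|_{s=0}$.

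\begin{proposition}\label{pr:energy}
The state $\f^q$ can be evaluated on $T(f)$ for every $f\in C^\infty_c(\RR,\RR)$, and $\f^q(T(f))=\big(\frac{\pi}{12\b^2}+\frac{q^2}2\big)\int f\,dx$.
\end{proposition}
\begin{proof}
Take $I\supset\supp f$ and $\eta,k$ as above. Let $\zeta_s$ be the flow of $f$ and $u_s=k-k\circ\zeta_{-s}$. This is a smooth curve of test functions supported in $\supp f$, with $u_0=0$ and $\partial_su_s|_{s=0}=qf$. The Weyl relations give
\[
\g_q(e^{isT(f)})=W(k)W(-k\circ\zeta_{-s})\,e^{isT(f)}=e^{\frac{iq}2\int u_s}\,W(u_s)\,e^{isT(f)} .
\]
On $I$ we have $S\eta=-2\pi^2/\b^2$, so by \eqref{eq:schwarz}
\[
\Exp_\b\circ\g_q(e^{isT(f)})\,\Omega=\exp\left(\frac{iq}2\int u_s\,dx+\frac{i\pi s}{12\b^2}\int f\,dx\right)W(u_s\circ\eta^{-1})\,e^{isT(\eta_*f)}\,\Omega .
\]
The vector $e^{isT(\eta_*f)}\Omega$ and the coherent vector $W(u_s\circ\eta^{-1})\Omega$ are differentiable at $s=0$, and $W(u_s\circ\eta^{-1})\to1$ strongly. Hence the right-hand side is differentiable at $s=0$, with derivative
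\[
i\left(\frac{q^2}2+\frac{\pi}{12\b^2}\right)\left(\int f\,dx\right)\Omega+iq\,J(f\circ\eta^{-1})\Omega+i\,T(\eta_*f)\Omega .
\]
By Stone's theorem $\Omega$ is in the domain of the generator. The last two terms are orthogonal to $\Omega$, and the formula follows.
\end{proof}

\section{KMS states of the Virasoro net $\vir_1$}\label{sec:vir}

The net $\vir_1$ is the subnet of $\A_{U(1)}$ generated by the unitaries $e^{isT(f)}$. Let $\B$ be the net of the $SU(2)$-currents at level one. It is split, as is every diffeomorphism covariant net \cite{MTW}, and $G=SU(2)/\{\pm1\}=SO(3)$ acts on it as a gauge group. If $H\subset G$ is the group of rotations about a fixed axis, then $\B^G\subset\B^H$ is isomorphic to $\vir_1\subset\A_{U(1)}$ as an inclusion of conformal nets \cite{Rehren,Carpi}.

\begin{theorem}\label{th:vir}
The restriction $\f^{|q|}$ of $\f^q$ to $\vir_1$ depends only on $|q|$. The map $|q|\mapsto\f^{|q|}$ is a bijection from $[0,\infty)$ onto the set of primary KMS states of $\vir_1$ at inverse temperature $\b$, and $q=0$ gives the geometric state. Each of these states can be evaluated on the stress-energy tensor, and
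\begin{equation}\label{eq:energy}
\f^{|q|}(T(f))=\left(\frac{\pi}{12\b^2}+\frac{q^2}{2}\right)\int f\,dx .
\end{equation}
\end{theorem}
\begin{proof}
The automorphism $W(f)\mapsto W(-f)$ fixes $T$, which is quadratic in $J$, and it exchanges $\f^q$ and $\f^{-q}$ by \eqref{eq:weyl}. So these two states agree on $\vir_1$. Their restriction is KMS and weakly clustering, hence primary by Lemma \ref{lm:primary}. For $q=0$ it is the geometric state by construction. Formula \eqref{eq:energy} is Proposition \ref{pr:energy}, and it shows that different values of $|q|$ give different states.

Let $\f$ be any primary KMS state of $\vir_1=\B^G$. By Theorem \ref{th:extension} it has a weakly clustering extension $\p$ to $\B$ which is KMS for $\t_t\circ\a_{g_t}$. A continuous one-parameter subgroup of $SO(3)$ consists of rotations about one axis, so there is $r\in G$ with $r^{-1}g_tr\in H$ for all $t$. The state $\p\circ\a_r$ is again a weakly clustering extension of $\f$. It is KMS for $\t_t\circ\a_{r^{-1}g_tr}$, which equals $\t_t$ on $\B^H=\A_{U(1)}$. By Lemma \ref{lm:primary} and Theorem \ref{th:u1}, its restriction to $\A_{U(1)}$ is $\f^q$ for some $q\in\RR$. Thus $\f=\f^{|q|}$.
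\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKT} H. Araki, R. Haag, D. Kastler, M. Takesaki, Extension of KMS states and chemical potential, \emph{Commun. Math. Phys.} {\bf 53} (1977), 97--134.

\bibitem{Borchers} H.-J. Borchers, A remark on a theorem of B. Misra, \emph{Commun. Math. Phys.} {\bf 4} (1967), 315--323.

\bibitem{BR} O. Bratteli, D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{BMT} D. Buchholz, G. Mack, I. Todorov, The current algebra on the circle as a germ of local field theories, \emph{Nucl. Phys. B Proc. Suppl.} {\bf 5B} (1988), 20--56.

\bibitem{BS} D. Buchholz, H. Schulz-Mirbach, Haag duality in conformal quantum field theory, \emph{Rev. Math. Phys.} {\bf 2} (1990), 105--125.

\bibitem{CLTW1} P. Camassa, R. Longo, Y. Tanimoto, M. Weiner, Thermal states in conformal QFT. I, \emph{Commun. Math. Phys.} {\bf 309} (2012), 703--735, arXiv:1101.2865.

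\bibitem{CLTW2} P. Camassa, R. Longo, Y. Tanimoto, M. Weiner, Thermal states in conformal QFT. II, \emph{Commun. Math. Phys.} {\bf 315} (2012), 771--802, arXiv:1109.2064.

\bibitem{Carpi} S. Carpi, Classification of subsystems for the Haag-Kastler nets generated by $c=1$ chiral current algebras, \emph{Lett. Math. Phys.} {\bf 47} (1999), 353--364.

\bibitem{DL} S. Doplicher, R. Longo, Standard and split inclusions of von Neumann algebras, \emph{Invent. Math.} {\bf 75} (1984), 493--536.

\bibitem{FH} C. J. Fewster, S. Hollands, Quantum energy inequalities in two-dimensional conformal field theory, \emph{Rev. Math. Phys.} {\bf 17} (2005), 577--612, arXiv:math-ph/0412028.

\bibitem{GF} F. Gabbiani, J. Fr\"ohlich, Operator algebras and conformal field theory, \emph{Commun. Math. Phys.} {\bf 155} (1993), 569--640.

\bibitem{MTW} V. Morinelli, Y. Tanimoto, M. Weiner, Conformal covariance and the split property, \emph{Commun. Math. Phys.} {\bf 357} (2018), 379--406, arXiv:1609.02196.

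\bibitem{Rehren} K.-H. Rehren, A new view of the Virasoro algebra, \emph{Lett. Math. Phys.} {\bf 30} (1994), 125--130.

\bibitem{RST} F. Rocca, M. Sirugue, D. Testard, On a class of equilibrium states under the Kubo-Martin-Schwinger condition. II. Bosons, \emph{Commun. Math. Phys.} {\bf 19} (1970), 119--141.

\bibitem{TW} M. Takesaki, M. Winnink, Local normality in quantum statistical mechanics, \emph{Commun. Math. Phys.} {\bf 30} (1973), 129--152.

\end{thebibliography}
\end{document}
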